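\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cstar}{C\ensuremath{^{*}}}
\newcommand{\E}{\mathbb{E}}

\title[A Short Proof of Rainone's Dichotomy]{Fixed Points and Paradoxical Decompositions: A Short Proof of Rainone's Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainone used a type semigroup to detect pure infiniteness and stable finiteness of reduced crossed products, and deduced a dichotomy when this semigroup is almost unperforated. We give a short proof of these theorems. A state on the type semigroup is obtained as a fixed point for translations, starting from an explicit integer-valued function, and this replaces the appeal to Tarski's theorem. The passage to pure infiniteness rests on one operator inequality and uses no Cuntz comparison.
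\end{abstract}

\maketitle

\section{Introduction}

A group acting on a set either preserves a finitely additive probability measure or decomposes the set paradoxically. Tarski proved this by studying states on a semigroup of equidecomposability types~\cite{Wa}. For a simple \cstar-algebra the corresponding alternative would be between stable finiteness and pure infiniteness. R{\o}rdam showed that it can fail~\cite{Ro}, but it does hold for crossed products whose dynamics is regular enough.

For actions on the Cantor set, the type semigroup was linked to pure infiniteness by R{\o}rdam and Sierakowski~\cite{RS}, and to stable finiteness by Kerr and Nowak~\cite{KN}. Rainone~\cite{Ra} extended both results to noncommutative systems by means of a quotient $S(A,\Gamma,\alpha)$ of $K_0(A)^+$. His main results are the three theorems below. In each of them $A$ is a unital, separable, exact \cstar-algebra of real rank zero and stable rank one, and $\alpha:\Gamma\to\Aut(A)$ is a minimal action of a discrete group.

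\begin{thm}\label{A}
If $\alpha$ is properly outer and $S(A,\Gamma,\alpha)$ is almost unperforated, then these four conditions are equivalent:
\begin{enumerate}
\item $S(A,\Gamma,\alpha)$ is purely infinite;
\item $A\rtimes_\lambda\Gamma$ is purely infinite;
\item $A\rtimes_\lambda\Gamma$ is traceless;
\item every state on $S(A,\Gamma,\alpha)$ is trivial.
\end{enumerate}
\end{thm}

The finite counterpart needs neither of the two extra hypotheses.

\begin{thm}\label{B}
These three conditions are equivalent:
\begin{enumerate}
\item $A\rtimes_\lambda\Gamma$ has a faithful tracial state;
\item $A\rtimes_\lambda\Gamma$ is stably finite;
\item $\alpha$ is completely non-paradoxical.
\end{enumerate}
\end{thm}

The dichotomy follows.

\begin{thm}\label{C}
Under the hypotheses of Theorem~\ref{A}, the algebra $A\rtimes_\lambda\Gamma$ is simple, and it is either stably finite or purely infinite.
\end{thm}

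Later work has widened the setting. Pask, Sierakowski and Sims treat non-unital algebras~\cite{PSS}, using parts of~\cite{Ra} and the Kirchberg--R{\o}rdam theory of properly infinite positive elements. Groupoid versions appear in~\cite{BL}, \cite{RaS} and~\cite{KMP}, the last of which traces the known routes to Tarski's theorem through extension theorems for states. Armstrong, Clark, an Huef, Mart\'inez and Tolich treat inverse semigroup actions by building a dynamical Cuntz semigroup~\cite{ACHMT}.

Our purpose is to shorten the proof. We keep the cycles of implications of~\cite{RS} and~\cite{Ra}, but remove three pieces of machinery.

The first is Tarski's theorem, together with the extension arguments behind it. We drop additivity from the definition of a state and keep only monotonicity and the rule $f(x+u)=f(x)+1$, where $u$ is an order unit. One such function can be written down. The semigroup acts on these functions by translation, and a fixed point is additive (Lemma~\ref{fixed}). The idea of producing additivity in this way comes from Kakutani's proof of the Hahn--Banach theorem~\cite{Ka}, and our starting function is an integer-valued relative of the bounds in~\cite[Lemma~4.1]{GH}.

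The second is Cuntz comparison, which enters~\cite{Ra} through both minimality and proper outerness. Here minimality yields an isometry directly (Lemma~\ref{unit}). Proper outerness yields one inequality (Lemma~\ref{ineq}), which gives both the simplicity of the crossed product and its supply of projections. The compression in that lemma is the standard one, going back to~\cite{El}, \cite{Ki} and~\cite{OP}; compare~\cite[Lemma~4.15]{Ra}.

The third is the construction of partial isometries from paradoxical decompositions in~\cite[Proposition~4.17]{Ra}. It is enough to map the type semigroup to the Murray--von Neumann semigroup of the crossed product, as is familiar for ample groupoids (see the introduction to~\cite{KMP}).

Beyond textbook facts and the Markov--Kakutani theorem, we quote two results: the realization of states on $K_0$ by traces for exact algebras, and a lemma of Olesen and Pedersen on properly outer automorphisms. Both are also quoted in~\cite{Ra}, and neither concerns crossed products or type semigroups.

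Rainone also states his theorems under weaker assumptions on $A$ \cite[Theorems~4.13, 4.21, 4.22]{Ra}, and we work in that generality, with one qualification. His proof that a purely infinite semigroup gives a purely infinite algebra invokes \cite[Theorem~4.16]{Ra}, which assumes property (SP), although (SP) is not listed in Theorems~4.21 and~4.22. We list it for that implication and for the resulting dichotomy. Real rank zero implies (SP), so Theorems~\ref{A}--\ref{C} are unaffected.

Section~2 fixes definitions and states the quoted results. Section~3 treats minimality and proper outerness. Section~4 contains the fixed point argument and the proofs of the theorems.

\section{Preliminaries}

From now on $A$ is a non-zero, unital, stably finite \cstar-algebra such that $K_0(A)^+$ has \emph{Riesz refinement}: whenever $\sum_i x_i=\sum_j y_j$ in $K_0(A)^+$, there are $w_{ij}\in K_0(A)^+$ with $x_i=\sum_j w_{ij}$ and $y_j=\sum_i w_{ij}$. The group $\Gamma$ is discrete, and $\alpha:\Gamma\to\Aut(A)$ is an action. We write $t\cdot x$ for the induced action on $K_0(A)$.

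Let $V(A)$ be the monoid of Murray--von Neumann classes of projections in matrix algebras over $A$. The algebra has \emph{cancellation} if the canonical surjection $V(A)\to K_0(A)^+$ is injective. Its projections are \emph{total} if they span a dense subspace. It has \emph{property (SP)} if each non-zero hereditary \cstar-subalgebra contains a non-zero projection. A unital algebra of real rank zero and stable rank one has these three properties and satisfies our standing assumptions; see \cite{Bl}, \cite{BrP} and~\cite{Zh}.

Put $B=A\rtimes_\lambda\Gamma$, with canonical unitaries $U_t$ and faithful conditional expectation $\E:B\to A$. A tracial state on $B$ restricts to an invariant tracial state on $A$. Conversely, an invariant tracial state $\tau$ on $A$ gives the tracial state $\tau\circ\E$ on $B$, which is faithful if $\tau$ is.

A non-zero projection $p\in B$ is \emph{properly infinite} if $p\oplus p$ is equivalent to a subprojection of $p$. When $B$ is simple, it is \emph{purely infinite} if each non-zero hereditary \cstar-subalgebra contains such a projection. We call $B$ \emph{traceless} if it has no tracial state. One could instead exclude all non-trivial lower semicontinuous $2$-quasitraces. This would not change Theorem~\ref{A}, since that condition implies ours and follows from pure infiniteness~\cite[Proposition~4.1]{BK}.

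Every abelian monoid $M$ carries its algebraic preorder, in which $x\le y$ means that $x+z=y$ for some $z$. Additive maps preserve this preorder. An element $u$ is an \emph{order unit} if each $x\in M$ satisfies $x\le nu$ for some $n\geq1$, and $\omega$ is a \emph{largest element} if $x\le\omega$ for all $x$. The monoid is \emph{purely infinite} if $2x\le x$ for all $x$. It is \emph{almost unperforated} if $nx\le my$ with $n>m\geq1$ implies $x\le y$. A \emph{state} is an additive map $\nu:M\to[0,\infty]$ with $\nu(0)=0$; it is \emph{trivial} if its values lie in $\{0,\infty\}$.

Following~\cite{Ra}, for $x,y\in K_0(A)^+$ write $x\sim_\alpha y$ if
\[
x=\sum_{j=1}^n x_j\quad\text{and}\quad y=\sum_{j=1}^n t_j\cdot x_j
\qquad\text{for some } x_j\in K_0(A)^+,\ t_j\in\Gamma .
\]
This relation is reflexive, symmetric and compatible with addition. For transitivity, suppose that $x=\sum_i x_i$, that $\sum_i s_i\cdot x_i=\sum_j y_j$, and that $z=\sum_j t_j\cdot y_j$. If $(w_{ij})$ refines the middle equation, then the elements $s_i^{-1}\cdot w_{ij}$ sum to $x$, and their translates by $t_js_i$ sum to $z$. The \emph{type semigroup} is the monoid
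\[
S=S(A,\Gamma,\alpha)=K_0(A)^+/\!\sim_\alpha .
\]
We write $[x]$ for the class of $x$, and $u$ for the class of $[1_A]_0$, which is an order unit. Directly from the definition,
\begin{equation}\label{factor}
\text{every $\Gamma$-invariant additive map on $K_0(A)^+$ factors through $S$.}\tag{$*$}
\end{equation}

For integers $k>l>0$, a non-zero $x\in K_0(A)^+$ is \emph{$(k,l)$-paradoxical} if $kx\le\sum_j x_j$ and $\sum_j t_j\cdot x_j\le lx$ for some $x_j\in K_0(A)^+$ and $t_j\in\Gamma$. This is equivalent to $k[x]\le l[x]$. One direction follows by passing to classes, and the other by writing out a relation $kx+z\sim_\alpha lx$. The action is \emph{completely non-paradoxical} if no non-zero $x$ is $(k,l)$-paradoxical for any $k>l>0$.

The action is \emph{minimal} if $0$ and $A$ are the only invariant closed ideals. An automorphism $\sigma$ is \emph{properly outer} if, for each non-zero $\sigma$-invariant closed ideal $I$, the restriction $\sigma|_I$ is at distance $2$ from every automorphism of $I$ implemented by a unitary multiplier. The action is properly outer if $\alpha_t$ is so for each $t\ne e$.

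Here are the results that we quote.

\begin{thm}[Markov--Kakutani \cite{Ka}]\label{MK}
A commuting family of continuous affine self-maps of a non-empty compact convex subset of a Hausdorff locally convex space has a common fixed point.
\end{thm}

A \emph{state on $K_0(A)$} is a homomorphism $\beta:K_0(A)\to\mathbb{R}$ which is non-negative on $K_0(A)^+$ and sends $[1_A]_0$ to $1$. It is \emph{faithful} if it is strictly positive on $K_0(A)^+\setminus\{0\}$.

\begin{thm}[{\cite[Corollary~3.4]{BR} with \cite{Ha}; see also \cite{HT}}]\label{trace}
If $A$ is exact and $\beta$ is a state on $K_0(A)$, then $A$ has a tracial state $\tau$ with $\tau(p)=\beta([p]_0)$ for all projections $p\in A$.
\end{thm}

\begin{thm}[{\cite[Lemma~7.1]{OP}}]\label{OP}
Let $A$ be separable and let $\sigma_1,\dots,\sigma_n$ be properly outer automorphisms. Given $a\in A^+$, $c_1,\dots,c_n\in A$ and $\varepsilon>0$, there is $y\in A^+$ with $\|y\|=1$ such that $\|yay\|>\|a\|-\varepsilon$ and $\|yc_j\sigma_j(y)\|<\varepsilon$ for all $j$.
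\end{thm}

\section{Minimality and Proper Outerness}

We first record what minimality says about $S$.

\begin{lem}\label{unit}
If $\alpha$ is minimal and $0\ne x\in K_0(A)^+$, then $[x]$ is an order unit of $S$.
\end{lem}

\begin{proof}
Write $x=[p]_0$. The matrix entries of the projections $\alpha_t(p)$, $t\in\Gamma$, generate a non-zero invariant algebraic ideal of $A$. This ideal is dense, so it contains $1$. Hence $1=rPc$ for some $P=\alpha_{t_1}(p)\oplus\dots\oplus\alpha_{t_m}(p)$, some row $r$ and some column $c$ over $A$. Then $1=c^*Pr^*rPc\le\|r\|^2c^*Pc$, so $c^*Pc$ is invertible. The column $v=Pc(c^*Pc)^{-1/2}$ satisfies $v^*v=1$ and $vv^*\le P$. Thus $u\le m[x]$.
\end{proof}

Proper outerness is used only through the next inequality.

\begin{lem}\label{ineq}
Let $A$ be separable and $\alpha$ properly outer. For each non-zero $b\in B^+$ there are $y\in A^+$ and a non-zero hereditary \cstar-subalgebra $D\subset A$ such that
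\[
d^*d\le d^*ybyd\qquad\text{for all } d\in D.
\]
\end{lem}

\begin{proof}
Since $\E$ is faithful and scalars can be absorbed in $y$, we may assume $\|\E(b)\|=3$. Approximating $b$ by finite sums and applying $\mathrm{id}-\E$, we find a finite sum $c=\sum_{t\ne e}c_tU_t$ with $\|b-\E(b)-c\|<1/2$. Theorem~\ref{OP} gives a positive contraction $y\in A$ such that $a=y\E(b)y$ has norm greater than $2$ and
\[
\|ycy\|\le\sum_{t\ne e}\|yc_t\alpha_t(y)\|<1/2 .
\]
Then $\|yby-a\|<1$, so $yby\ge a-1$. Let $D$ be the hereditary subalgebra of $A$ generated by $(a-2)_+\neq0$. For $d\in D$ we have $(a-2)_-d=0$, hence $d^*ad\ge2d^*d$. Therefore $d^*ybyd\ge d^*(a-1)d\ge d^*d$.
\end{proof}

Part (1) of the following corollary is \cite[Theorem~7.2]{OP}.

\begin{cor}\label{outer}
Let $A$ be separable and $\alpha$ properly outer.
\begin{enumerate}
\item If $\alpha$ is minimal, then $B$ is simple.
\item If $A$ has (SP), then each non-zero hereditary \cstar-subalgebra $H\subset B$ contains a projection equivalent in $B$ to a non-zero projection of $A$.
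\end{enumerate}
\end{cor}

\begin{proof}
(1): Apply Lemma~\ref{ineq} to a non-zero positive element of a non-zero closed ideal $I$. Since $I$ is hereditary, it contains $d^*d$ for all $d\in D$. So $I\cap A$ is a non-zero invariant ideal of $A$, and $1\in I$.

(2): Apply the lemma to a non-zero $b\in H^+$, and choose a non-zero projection $p\in D$. The element $w=b^{1/2}yp$ satisfies $w^*w\ge p$, so $w^*w$ is invertible in $pBp$. Put $v=w(w^*w)^{-1/2}$. Then $v^*v=p$ and $vv^*\in b^{1/2}Bb^{1/2}\subset H$.
\end{proof}

\section{States on the Type Semigroup and the Dichotomy}

\subsection{States as Fixed Points}

The next lemma is the form of Tarski's theorem that we need.

\begin{lem}\label{fixed}
Let $M$ be an abelian monoid with an order unit $u$. If $M$ has no largest element, then it has a finite state $\nu$ with $\nu(u)=1$.
\end{lem}

\begin{proof}
For integers $k,n\ge0$, the relation $ku\le nu$ forces $k\le n$. Otherwise $(n+1)u\le nu$, so $ju\le nu$ for all $j$ by induction, and $nu$ is a largest element.

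Let $K$ be the set of order-preserving functions $f:M\to\mathbb{R}$ with
\[
f(0)=0\qquad\text{and}\qquad f(x+u)=f(x)+1\quad\text{for all }x\in M.
\]
It is closed and convex in the product space $\mathbb{R}^M$. It is compact, because $x\le nu$ implies $0\le f(x)\le n$. We claim that it contains
\[
f_0(x)=\min\{\,n-k\;:\;k,n\in\mathbb{Z}_{\ge0},\ x+ku\le nu\,\}.
\]
The set on the right is non-empty since $u$ is an order unit, and its members are non-negative by the first paragraph. So $f_0$ is well defined and $f_0(0)=0$. The set can only shrink as $x$ increases, so $f_0$ preserves order. Adding $u$ to both sides of $x+ku\le nu$ shows that $f_0(x+u)\le f_0(x)+1$. Reading $(x+u)+ku\le nu$ as $x+(k+1)u\le nu$ shows that $f_0(x)\le f_0(x+u)-1$. Thus $f_0\in K$.

For $y\in M$, the formula
\[
(T_yf)(x)=f(x+y)-f(y)
\]
defines a continuous affine map $T_y:K\to K$. These maps commute, since $T_yT_z=T_{y+z}$. By Theorem~\ref{MK} they have a common fixed point $\nu\in K$. The equations $T_y\nu=\nu$ say that $\nu(x+y)=\nu(x)+\nu(y)$ for all $x$ and $y$.
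\end{proof}

\subsection{Stably Finite Crossed Products}

The following result contains Theorem~\ref{B}.

\begin{thm}\label{finite}
Let $\alpha$ be minimal, and consider these conditions:
\begin{enumerate}
\item $A$ has a faithful invariant tracial state;
\item $B$ has a faithful tracial state;
\item $B$ is stably finite;
\item $\alpha$ is completely non-paradoxical;
\item $S$ has a non-trivial state;
\item $K_0(A)$ has a faithful invariant state.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)$. If $A$ is exact and its projections are total, all six are equivalent.
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)\Rightarrow(3)$: Compose with $\E$, or restrict to $A$. A faithful trace makes every isometry in $M_n(B)$ unitary.

$(3)\Rightarrow(4)$: Suppose $k[x]\le l[x]$, where $k>l$ and $x=[p]_0$. The canonical map $K_0(A)^+\to K_0(B)^+$ is invariant because $U_t$ implements $\alpha_t$. By~\eqref{factor}, $(k-l)[p]_0\le0$ in $K_0(B)$. So $p\oplus q\oplus r\sim r$ for some projections $q,r$ over $B$, and stable finiteness gives $p=0$.

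$(4)\Rightarrow(5)$: If $\omega$ were a largest element of $S$, then $(n+1)u\le\omega\le nu$ for some $n\geq1$, and $[1_A]_0$ would be $(n+1,n)$-paradoxical. So Lemma~\ref{fixed} applies.

$(5)\Rightarrow(6)$: Let $\nu$ be a state with $0<\nu([x])<\infty$; then $x\neq0$. For each non-zero $y\in K_0(A)^+$, Lemma~\ref{unit} gives $m$ with $[y]\le m[x]$ and $[x]\le m[y]$. Hence $0<\nu([y])<\infty$. The additive map $y\mapsto\nu([y])/\nu(u)$ therefore extends from $K_0(A)^+$ to a faithful invariant state on $K_0(A)$.

$(6)\Rightarrow(1)$, under the extra hypotheses: Theorem~\ref{trace} gives a tracial state $\tau$ inducing the given state. For each $t$, the states $\tau$ and $\tau\circ\alpha_t$ agree on projections, and hence on $A$. The proper closed ideal $\{a:\tau(a^*a)=0\}$ is then invariant, so it is zero.
\end{proof}

For $A$ an AF algebra and $\Gamma$ a free group, Rainone adds to this list the condition that $B$ be MF. He does so by quoting his earlier theorem that such a crossed product is MF exactly when it is stably finite~\cite{Ra1}. The same citation applies here.

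\subsection{Purely Infinite Crossed Products}

The next result contains Theorem~\ref{A}.

\begin{thm}\label{infinite}
Let $A$ be separable and exact, with cancellation and total projections, and let $\alpha$ be minimal and properly outer. Consider these conditions:
\begin{enumerate}
\item $S$ is purely infinite;
\item each non-zero $x\in K_0(A)^+$ is $(k,1)$-paradoxical for some $k\ge2$;
\item $B$ is purely infinite;
\item $B$ is traceless;
\item every state on $S$ is trivial.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(4)$ and $(3)\Rightarrow(4)\Rightarrow(5)$. If $A$ has (SP), then $(1)\Rightarrow(3)$. If $S$ is almost unperforated, then $(5)\Rightarrow(1)$.
\end{thm}

\begin{proof}
The algebra $B$ is simple by Corollary~\ref{outer}(1).

$(1)\Leftrightarrow(2)$: We have $k[x]\le[x]$ for some $k\ge2$ exactly when $2[x]\le[x]$.

$(1)\Rightarrow(4)$ and $(1)\Rightarrow(3)$: By cancellation, the inclusion $A\subset B$ induces an invariant additive map $K_0(A)^+=V(A)\to V(B)$. By~\eqref{factor} it factors through $S$, so (1) makes every non-zero projection of $A$ properly infinite in $B$. Applied to the unit, this gives (4). If $A$ has (SP), Corollary~\ref{outer}(2) gives (3).

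$(3)\Rightarrow(4)$: A tracial state on the simple algebra $B$ would be faithful, yet it would vanish on a properly infinite projection.

$(4)\Rightarrow(5)$: This follows from $(5)\Rightarrow(2)$ of Theorem~\ref{finite}.

$(5)\Rightarrow(1)$: By Lemma~\ref{fixed}, $S$ has a largest element $\omega$. Given a non-zero $\theta\in S$, Lemma~\ref{unit} provides $m\ge1$ with $\omega\le m\theta$. Then
\[
(m+1)(2\theta)\le\omega\le m\theta ,
\]
and almost unperforation gives $2\theta\le\theta$.
\end{proof}

We arrive at the dichotomy, which contains Theorem~\ref{C}.

\begin{thm}\label{dichotomy}
In the setting of Theorem~\ref{infinite}, suppose that $A$ has (SP) and that $S$ is almost unperforated. Then $B$ is simple. It is stably finite if $S$ has a non-trivial state, and purely infinite otherwise.
\end{thm}

\begin{proof}
Use Corollary~\ref{outer}(1), the implication $(5)\Rightarrow(3)$ of Theorem~\ref{finite}, and the implications $(5)\Rightarrow(1)\Rightarrow(3)$ of Theorem~\ref{infinite}.
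\end{proof}

Two remarks and a question remain. Some form of Theorem~\ref{trace} is needed in any proof, since for trivial $\Gamma$ Theorem~\ref{B} already produces a trace on every simple algebra satisfying its hypotheses. Almost unperforation is not automatic: Boldrini and Prasad have constructed minimal, topologically free actions of $\mathbb{F}_\infty$ on the Cantor set for which it fails~\cite{BoP}. Finally, we do not know whether (SP) can be removed from $(1)\Rightarrow(3)$ in Theorem~\ref{infinite}.

\end{document}
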